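# Skipping the Idle Bits: The Exact Complexity of Branching MDPs and Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branching Markov decision processes (BMDPs) and branching simple stochastic games (BSSGs) model the control of randomly reproducing populations. Their threshold problem asks whether the optimal extinction probability is at least a given rational. It is hard for PosSLP, the problem of testing the sign of an arithmetic circuit. The best known upper bound is $\mathsf{NP}^{\mathsf{PosSLP}}\cap\mathsf{coNP}^{\mathsf{PosSLP}}$, even with one player.

We close this gap. For BMDPs, the threshold problem is polynomial-time equivalent to PosSLP. For BSSGs, it is equivalent to PosSLP together with Condon's problem for *finite* simple stochastic games. Optimal policies can be computed within the same bounds. Moreover, approximating the value of a BSSG and deciding almost-sure extinction are each equivalent to Condon's problem alone. Our method shares its use of doubling with a compression technique for one-counter MDPs, in which an exponentially long uniform range is crossed in polynomially many doubling stages.

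## 1 Introduction

A *branching process* describes a population whose members reproduce independently, according to their type. If a controller chooses how some types reproduce, one obtains a *branching Markov decision process* (BMDP). Two opposing controllers give a *branching simple stochastic game* (BSSG). The central quantity is the *value*, the probability of extinction under optimal play. In verification, these models appear as one-exit recursive MDPs and games, and extinction corresponds to termination of a recursive program [EY15].

**Exact values.** Values can be irrational. The *threshold problem* asks to compare one with a rational. Etessami and Yannakakis placed it in PSPACE [EY15] and proved it hard for PosSLP, even without controllers [EY09]. Etessami, Stewart and Yannakakis matched this lower bound for uncontrolled processes [ESY17]. They also approximated BMDP values in polynomial time [ESY20]. This does not identify an optimal choice, since two choices can have values that agree on exponentially many bits. Recently, Meiburg placed the threshold problem for BMDPs and BSSGs in $\mathsf{NP}^{\mathsf{PosSLP}}\cap\mathsf{coNP}^{\mathsf{PosSLP}}$ by guessing optimal policies [Mei26, Prop. 15].

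**Finite games.** A second player brings another source of hardness. Condon's problem for finite simple stochastic games [Con92], written SSG, reduces to almost-sure extinction in BSSGs [EY15]. To our knowledge, no converse reduction was known.

**Compression.** Ajdarów, Main, Novotný and Randour [AMNR25] study one-counter MDPs under strategies that are constant on a few intervals of counter values. These intervals can be exponentially long. They cross each one by jumps of length $1,2,4,\dots$, deriving each jump from the previous one. They keep the resulting numbers in unit-cost registers, which yields a $\mathsf P^{\mathsf{PosSLP}}$ verification algorithm for bounded counters.

**Our contributions.** We determine the complexity of the problems above up to polynomial-time Turing reductions (Table 1).

| Problem | Previous upper bound | Equivalent to (Theorem 20) |
|---|---|---|
| BMDP threshold | $\mathsf{NP}^{\mathsf{PosSLP}}\cap\mathsf{coNP}^{\mathsf{PosSLP}}$ [Mei26] | PosSLP |
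| BSSG threshold | $\mathsf{NP}^{\mathsf{PosSLP}}\cap\mathsf{coNP}^{\mathsf{PosSLP}}$ [Mei26] | PosSLP $\oplus$ SSG |
| BSSG approximation | FNP [ESY20] | SSG |
| BSSG almost-sure extinction | $\mathsf{NP}\cap\mathsf{coNP}$ [EY15] | SSG |

*Table 1. Our results. The symbol $\oplus$ denotes the disjoint union of two problems.*

Our models have no counter, but we use doubling, as [AMNR25] does, on two other ranges.

The first is a range of *actions*. We show that $k$ doubling stages of a finite game simulate a choice among $2^k$ tangents of a parabola. This lets small finite games approximate $\ln(e^x+e^{x'})$ with exponential accuracy. They can then simulate population growth in logarithmic coordinates.

The second is the range of *precision levels*. The set of choices that look optimal up to error $2^{-k}$ is constant on each of a few intervals of values of $k$. We cross these intervals by Newton steps, each of which doubles the precision. Where a choice stops looking optimal, a rescaled finite game with short coefficients detects it.

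**Impact.** Adding a controller to a branching process does not increase the complexity of exact analysis. With two controllers, the two known sources of hardness are the only ones. In particular, any polynomial-time algorithm for SSG approximates BSSGs in polynomial time and puts their threshold problem in $\mathsf P^{\mathsf{PosSLP}}$.

**Related work.** The closest results are [ESY20] and [Mei26]. Several of our tools have precedents.

- Newton methods for equations with minima and maxima appear in [EGKS08, ESY20]. As in [ESY20], we linearise only the products.
- Logarithmic coordinates turn entropy games into stochastic games with infinite action sets [AGGG19].
- Piecewise linear approximations of logarithmic size are known for the disc [BN01] and for squaring [Yar17]. We follow [Yar17] in passing from squares to products and Taylor polynomials. Those constructions use subtraction, which games lack. We avoid it with a common offset, a device also used in [BKN+19].
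- Discarding a constraint after solving a rescaled and rounded instance goes back to Tardos [Tar86]. Related arguments eliminate actions in MDPs and games [Ye11, HMZ13].

**Outline.** Section 2 collects background. Section 3 defines the problems and proves two conditioning lemmas. Section 4 compresses actions, and Section 5 uses this to approximate values. Section 6 computes exact answers. Section 7 matches the upper bounds with known lower bounds.

## 2 Preliminaries

**Vectors.** Inequalities, minima, logarithms and quotients of vectors are componentwise. A scalar in a vector expression denotes a constant vector. We write $x\circ y$ for the componentwise product, and $\|\cdot\|$ for the maximum norm and its induced matrix norm. A map is *non-expansive* if it is $1$-Lipschitz for this norm.

**Finite games.** A *finite game* is a system of equations
$$v_i=\operatorname{opt}_{a\in\mathrm{Act}(i)}(c_a+M_av).$$
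Here opt is max or min, depending on $i$. Each $c_a$ is rational, and each $M_a$ is a non-negative rational row with sum below $1$. The unique solution is the value vector of a discounted turn-based stochastic game. The problem SSG asks whether the value of a finite simple stochastic game exceeds $1/2$.

**Theorem 1** ([AM09, Put94]). *Finite games can be solved exactly in polynomial time with an SSG oracle. If only one of max and min occurs, linear programming solves them in polynomial time.*

**Unit-cost arithmetic.** PosSLP asks whether the integer computed from $1$ by a circuit over $\{+,-,\times\}$ is positive. A *unit-cost algorithm* performs exact rational arithmetic and comparisons in one step each. If it runs in polynomial time, it can be simulated in ordinary polynomial time with a PosSLP oracle [ABKM09]. The simulation stores each register as a quotient of two circuits. It therefore also allows calls to another oracle on bit strings.

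**Separation bounds.** The following fact results from quantifier elimination [BPR06, Thm. 14.16] and Cauchy's root bound.

**Theorem 2.** *Suppose that $x\ne0$ is the only real satisfying a first-order formula of length $s$ with two quantifier blocks and rational polynomials of degree at most two. Then $|x|\ge2^{-2^{\mathrm{poly}(s)}}$.*

## 3 Branching games and decision problems

We present branching games through their equations in Section 3.1 and state the problems in Section 3.2. Section 3.3 bounds the conditioning of the equations.

### 3.1 Survival systems

The extinction values of a BSSG form the least solution $x$ of a system of probabilistic polynomial equations with minima and maxima [EY15]. This system can be put in a normal form in polynomial time [ESY20]. Substituting $y=1-x$ gives the following form, which we take as input.

A *survival system* is a map $f\colon[0,1]^n\to[0,1]^n$ in which each variable $i$ is of one of three kinds:

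- *linear*: $f_i(y)=b_i+\sum_jp_{ij}y_j$, with non-negative rational coefficients and $b_i+\sum_jp_{ij}\le1$;
- *branching*: $f_i(y)=y_j+y_k-y_jy_k$ for some $j,k$, possibly equal;
- *controlled*, by Max or by Min: $f_i(y)$ is the maximum or the minimum of $y_j$ over a non-empty set of *edges* $(i,j)$.

BMDPs correspond to *one-player* systems, in which all controlled variables have the same owner. A system without controlled variables is *choice-free*.

The map $f$ is monotone. Its greatest fixed point $g$ is the vector of survival values, and $1-g$ is the vector of extinction values. By the Knaster–Tarski theorem, every $y\in[0,1]^n$ with $y\le f(y)$ satisfies $y\le g$. An edge $(i,j)$ is *tight* if $g_i=g_j$.

A *policy* selects one edge at each variable of a player. We write $\sigma$ for policies of Max and $\tau$ for those of Min. Fixing a policy, or a pair $\pi=(\sigma,\tau)$, turns each affected equation into a linear one, $y_i=y_j$. We denote the resulting systems and their greatest fixed points by superscripts, as in $f^\tau$ and $g^\tau$. A policy is *optimal* if fixing it leaves $g$ unchanged.

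**Theorem 3** (known results).

1. *In every survival system, Min has an optimal policy $\tau^*$* [EY15].
2. *In a choice-free system of encoding size $s$, every non-zero $g_i$ is at least $2^{-\mathrm{poly}(s)}$* [ESY17].
3. *In a one-player system of size $s$, the vector $g$ can be approximated within $\varepsilon$ in time polynomial in $s$ and $\log(1/\varepsilon)$* [ESY20].

The policy $\tau^*$ uses only tight edges, because $g$ is a fixed point of $f^{\tau^*}$. Let $\sigma^*$ be any policy of Max using only tight edges. Then $g$ is a fixed point of $f^{\sigma^*}\le f$ and of $f^{\sigma^*,\tau^*}\le f^{\tau^*}$. Hence $\sigma^*$ is optimal and $g=g^{\sigma^*,\tau^*}$. In particular, item 2 extends to all survival systems.

We can thus compute a number $\mu=2^{-\mathrm{poly}(s)}\le1/2$ that bounds from below every non-zero quantity among $g_i$, $b_i$, $p_{ij}$ and $1-\sum_jp_{ij}$. We set
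$$K=n(4/\mu)^{2n}.$$
This number has polynomially many bits. We often use $K\ge64$ and $\mu K\ge32$.

### 3.2 Decision problems

The *threshold problem* asks, given $f$, a variable $i$ and a rational $\theta$, whether $1-g_i\ge\theta$. The *almost-sure extinction problem* is the case $\theta=1$. The *approximation problem* asks for a rational vector within $\varepsilon$ of $g$, where $\varepsilon$ is given in binary.

**Example 4.** Let $y_0=1/2$ and $y_{k+1}=2y_k-y_k^2$. Then $g_k=1-2^{-2^k}$, so exponentially many bits are needed to distinguish $g_{n-1}$ from $g_n$.

A different difficulty appears in the system $y_1=\min(y_1,y_2)$, $y_2=1/2$. Both edges are tight, but choosing the loop raises the survival value from $1/2$ to $1$. ◁

### 3.3 Traps and conditioning

The loop in Example 4 is an instance of the following notion. A *trap* of a choice-free system is a non-empty set $C$ of linear variables such that each $f_i$ with $i\in C$ is a convex combination of variables in $C$. The indicator vector $y$ of a trap satisfies $y\le f(y)$, so $g=1$ on every trap.

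Without traps, the rescaled Jacobian behaves like a transient Markov chain.

**Lemma 5.** *Let $f$ be a choice-free system without traps whose non-zero $b_i$, $p_{ij}$ and $1-\sum_jp_{ij}$ are at least $\mu$. Let $y\in[\mu/2,1]^n$ satisfy $y\le f(y)+K^{-3}$, and put*
$$A_{ij}=\partial_jf_i(y)\,y_j/f_i(y).$$
*Then $A$ is substochastic, $(I-A)^{-1}\ge0$ and $\|(I-A)^{-1}\|\le K$.*

*Proof.* We have $0<f_i(y)\le1$ and $A\ge0$. Row $i$ sums to $1-b_i/f_i(y)$ if $i$ is linear, and to $1-y_jy_k/f_i(y)$ if $i$ is branching. Call $i$ *leaky* if it is branching or $b_i>0$. A leaky row has sum at most $1-\mu^2/4$. In any other row, the positive entries are at least $\mu^2/2$.

Let $C$ be the set of variables that cannot reach a leaky one in the graph of $A$, and suppose $C\neq\emptyset$. With $P=(p_{ij})_{i,j\in C}$, we have $y_C\le Py_C+K^{-3}$. As there is no trap, every variable of $C$ reaches a row of $P$ with sum at most $1-\mu$. Thus $\|P^n\|\le1-\mu^n$ and $\|\sum_kP^k\|\le K$. This gives $y_C\le K^{-2}<\mu/2$, a contradiction.

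Every variable therefore reaches a first leaky variable in fewer than $n$ steps. Hence $\|A^n\|\le1-(\mu/2)^{2n}$ and $\|\sum_kA^k\|\le K$. ∎

It follows that a vector bounded away from zero that nearly satisfies $y\le f(y)$ cannot exceed $g$ by much.

**Lemma 6.** *Let $f$ be a survival system and $0\le\delta\le K^{-3}$. If $y\in[\mu/2,1]^n$ and $y\le f(y)+\delta$, then $y\le g+K^2\delta$.*

*Proof.* Let $\sigma$ attain the maxima at $y$, and let $\pi=(\sigma,\tau^*)$. Then $y\le f^\pi(y)+\delta$ and $g^\pi\le g$.

Obtain $f'$ from $f^\pi$ by giving every variable that lies in a trap the constant equation $1$. Then $f'\ge f^\pi$, and $f'$ has no trap. If $z\le f'(z)$, raising all trap coordinates of $z$ to $1$ gives a vector $z'\le f^\pi(z')$. Hence $z\le f'(z)$ implies $z\le g$.

Apply Lemma 5 to $f'$ and $y$. Let $t$ solve $t=1+At$, so that $1\le t\le K$. Put $\varepsilon=4\delta/\mu$ and $z=y\circ(1-\varepsilon t)$. Since $\varepsilon K^2\le1/2$, we have $z\in[0,1]^n$.

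Expand $f'_i$ at $y$. For a branching variable, the quadratic term is $-\varepsilon^2t_jt_ky_jy_k\ge-\varepsilon^2K^2f'_i(y)$. Also $f_i'(y)\ge y_i-\delta\ge y_i(1-\varepsilon/2)$. Therefore
$$
\begin{aligned}
f_i'(z)&\ge f_i'(y)\bigl(1-\varepsilon(At)_i-\varepsilon^2K^2\bigr)\\
&\ge y_i(1-\varepsilon/2)(1-\varepsilon t_i+\varepsilon/2)\ \ge\ z_i,
\end{aligned}
$$
where the last step uses $t_i\ge1$. Thus $z\le g$, and $y-z\le\varepsilon K\le K^2\delta$. ∎

## 4 Compressing actions

Linearising a branching equation gives coefficients whose sum can exceed one, which finite games do not allow. This section removes that obstacle. We approximate a parabola in Section 4.1 and the function $\operatorname{lse}(x,x')=\ln(e^x+e^{x'})$ in Section 4.2. Section 4.3 then handles arbitrary non-negative coefficients.

An *averaging circuit* is an acyclic circuit with four kinds of gates: maxima, minima, rational constants, and rational convex combinations plus a rational constant. Such circuits are non-expansive.

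We repeatedly use the following observation. Consider an acyclic computation made of $k$ blocks. Replace each block by a non-expansive one that errs by at most $\varepsilon$ on the arguments it receives in the exact computation. By induction, the total error is at most $k\varepsilon$.

### 4.1 Doubling the tangents of a parabola

Define
$$S^\pm(x,x')=\frac{x+x'}2\pm4(x-x')^2 .$$
The function $S^+$ is the maximum of its tangents. Listing enough of them for exponential accuracy would take exponential space. Instead, we keep only the best even-numbered and the best odd-numbered tangent of a grid. These two values determine their counterparts on a grid twice as fine.

**Lemma 7.** *For every $k\ge1$, there are averaging circuits with $O(k)$ gates that approximate $S^+$ and $S^-$ within $4^{-k}$ whenever $|x-x'|\le1/16$. They can be built in time polynomial in $k$.*

*Proof.* Let $c^*=16(x-x')\in[-1,1]$. For $c\in[-1,1]$, put
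$$L_c=\frac{1+c}2x+\frac{1-c}2x'-\frac{c^2}{64}=S^+(x,x')-\frac{(c-c^*)^2}{64}.$$
The grid of level $k$ consists of the points $-1+j2^{1-k}$ for $0\le j\le2^k$. Let $E_k$ and $O_k$ be the maxima of $L_c$ over its points with $j$ even and $j$ odd, respectively. Then $E_0=x'-1/64$ and $O_0=x-1/64$. We claim that
$$E_{k+1}=\max(E_k,O_k),\qquad O_{k+1}=\frac{E_k+O_k}2+\frac{4^{-k}}{64}.$$

The first identity holds because the even points of level $k+1$ are the points of level $k$. For the second, take a cell $[c-2^{-k},c+2^{-k}]$ of level $k$ that contains $c^*$. Its endpoints are a nearest even point and a nearest odd point to $c^*$, so they attain $E_k$ and $O_k$ in some order. Its midpoint $c$ is a nearest odd point of level $k+1$. The identity now follows from
$$\tfrac12\bigl((c-2^{-k}-c^*)^2+(c+2^{-k}-c^*)^2\bigr)=(c-c^*)^2+4^{-k}.$$

Finally, $0\le S^+-E_{k+1}\le4^{-k}/64$. Since $S^-(x,x')=-S^+(-x,-x')$, replacing maxima by minima and negating the constants gives the circuit for $S^-$. ∎

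### 4.2 Addition in logarithmic coordinates

Averaging circuits cannot subtract. We therefore represent a quantity $u$ by the pair $\ell+u$, $\ell-u$, with a common offset $\ell$. Parabolas multiply such pairs, and convex combinations assemble Taylor polynomials.

**Lemma 8.** *An averaging circuit approximating $\operatorname{lse}$ within $2^{-N}$ on all of $\mathbb R^2$ can be built in time polynomial in $N$.*

*Proof.* Let $D=N+3$. For now, we allow exact blocks $S^\pm$ and irrational additive constants.

*Monomials.* Take inputs $\alpha,\beta$ with $|\alpha-\beta|\le1/16$. Put $\ell=(\alpha+\beta)/2$, $u=(\alpha-\beta)/2$ and $u_d=8^{d-1}u^d$, so that $|u_d|\le1/32$. The inputs are $\ell\pm u_1$. The average of the four numbers
$$S^+(\ell+u_d,\ell-u),\quad S^+(\ell-u_d,\ell+u),\quad S^-(\ell+u_d,\ell+u),\quad S^-(\ell-u_d,\ell-u)$$
equals
$$\ell+2(u_d+u)^2-2(u_d-u)^2=\ell+u_{d+1}.$$
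Exchanging $S^+$ and $S^-$ gives $\ell-u_{d+1}$. Each pair of arguments differs by at most $1/16$. We thus obtain $\ell\pm u_d$ for all $d\le D$ with $O(D)$ blocks.

*Local approximation.* Let $q\in(0,1)$ be rational and let $m=2q-1$. Define
$$\psi_q(\alpha,\beta)=\ln\bigl(qe^\alpha+(1-q)e^\beta\bigr)=\ell+\varphi(u),\qquad\varphi(u)=\ln(\cosh u+m\sinh u).$$
We have $\varphi(0)=0$, $\varphi'(0)=m$ and $\varphi''(u)=(1-m^2)/(\cosh u+m\sinh u)^2$.

For complex $|u|\le1/4$, we have $|\cosh u+m\sinh u-1|\le e^{1/4}-1<0.29$. So $\varphi$ is analytic on this disc, and $|\varphi''|\le4(1-|m|)$ there. By Cauchy's estimate, its Taylor coefficient of degree $d\ge2$ has modulus at most $(1-|m|)4^{d-1}$. Consequently,
$$\varphi(u)=\sum_{d\ge1}w_du_d,\qquad w_1=m,\qquad|w_d|\le(1-|m|)2^{1-d}\quad(d\ge2).$$
In particular, $\sum_d|w_d|\le1$. Hence $\ell+\sum_{d\le D}w_du_d$ is a convex combination of $\ell$ and the numbers $\ell\pm u_d$. It is within $2^{-D}$ of $\psi_q$. The weights are rational, and truncated power series arithmetic computes them in polynomial time.

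*Global approximation.* For each integer $j$ with $|j|\le17D$, define $q_j$ by $q_j/(1-q_j)=(17/16)^j$. Put $\alpha_j=x-\ln q_j$ and $\beta_j=x'-\ln(1-q_j)$, so that $\psi_{q_j}(\alpha_j,\beta_j)=\operatorname{lse}(x,x')$. Let
$$V_j=\psi_{q_j}\bigl(\min(\alpha_j,\beta_j+\tfrac1{16}),\ \min(\beta_j,\alpha_j+\tfrac1{16})\bigr).$$
These two arguments differ by at most $1/16$, so the local approximation always applies. By monotonicity, $V_j\le\operatorname{lse}(x,x')$. Equality holds if $|x-x'-j\ln(17/16)|\le1/16$.

Since $1/17\le\ln(17/16)\le1/16$, some $j$ gives equality whenever $|x-x'|\le D$. Otherwise, $\max(x,x')$ is within $e^{-D}$ of $\operatorname{lse}(x,x')$. The maximum of $x$, $x'$ and all $V_j$ is therefore always within $e^{-D}$ of $\operatorname{lse}(x,x')$.

After truncating the series, the error is at most $2^{1-D}$ and there are polynomially many blocks. Replace the blocks $S^\pm$ using Lemma 7, and round the constants, with a total additional error of at most $2^{-D}$. ∎

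### 4.3 Solving affine games

An *affine game* is a map $F$ in which each $F_i$ is a maximum or a minimum of affine forms with non-negative rational coefficients and constant terms. The sums of the coefficients are unrestricted.

**Theorem 9.** *Let $F$ be an affine game, let $\delta\in(0,1)$ be rational, and put $\Psi(y)=\min(1,\delta+F(y))$ for $y>0$.*

1. *The map $\Psi$ has a unique fixed point $y^*$. If $y\le\Psi(y)$ then $y\le y^*$, and if $\Psi(y)\le y$ then $y^*\le y$.*
2. *Given $\varepsilon\in(0,1/2)$ in binary, a vector $h$ with $y^*\le h\le\min(1,y^*+\varepsilon)$ can be computed in polynomial time with an SSG oracle. Its entries have $O(\log(1/\varepsilon))$ bits.*

*Proof.* Let $H(z)=\ln\Psi(e^z)$, which takes values in $[\ln\delta,0]^n$. Suppose $z'\ge z-t$ with $t\ge0$. Then $F(e^{z'})\ge e^{-t}F(e^z)$. For $Y=\Psi_i(e^z)\in[\delta,1]$, we obtain
$$\Psi_i(e^{z'})\ge\delta+e^{-t}(Y-\delta)\ge Y\bigl(\delta+(1-\delta)e^{-t}\bigr)\ge Ye^{-(1-\delta)t}.$$
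The last step uses convexity of the exponential. Thus $H$ is a monotone contraction with factor $1-\delta$. Its iterates converge to its unique fixed point $z^*$, which gives item 1.

For item 2, move $\delta$ inside the affine forms. The logarithm of each form is then an iterated lse of a constant and of terms $z_j+\ln c$, where $c$ is a positive coefficient. For $\varepsilon'\le1/2$ given in binary, Lemma 8 yields in polynomial time an averaging circuit $C$ with $\|C(z)-H(z)\|\le\varepsilon'$ for all $z$.

Let $R=1+\lceil\ln(1/\delta)\rceil$. On inputs of norm at most $R$, all gate values of $C$ are bounded by $R'$, the sum of $R$ and the absolute values of the constants. Obtain $C_\lambda$ by multiplying the output of every gate by $\lambda=1-\varepsilon'/(|C|R')$, where $|C|$ is the number of gates. Then $\|C_\lambda(z)-H(z)\|\le2\varepsilon'$ for $\|z\|\le R$.

The contraction $C_\lambda$ therefore maps the ball of radius $R$ into itself. Its fixed point $\tilde z$ lies in that ball and satisfies
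$$\|\tilde z-z^*\|\le2\varepsilon'+(1-\delta)\|\tilde z-z^*\|.$$
Hence $\|\tilde z-z^*\|\le2\varepsilon'/\delta$.

Introduce a variable for each gate of $C_\lambda$, and identify the inputs with the outputs. This is a finite game, so Theorem 1 provides $\tilde z$. Take $\varepsilon'=\delta\varepsilon/8$. Then $e^{\min(0,\tilde z)}$ is within $\varepsilon/4$ of $y^*$. Evaluating it numerically, shifting it upwards and capping it at $1$ gives $h$. ∎

## 5 Approximation and almost-sure extinction

We now reduce a survival system $f$ to a sequence of affine games. For $\delta\in(0,1)$, let $g_\delta$ be the greatest fixed point of $\delta+(1-\delta)f$ in $[0,1]^n$. As this map dominates $f$,
$$g\le g_\delta,\qquad\delta\le g_\delta\le f(g_\delta)+\delta.\tag{1}$$

For $h\in[0,1]^n$, obtain the affine game $f^{[h]}$ by replacing each branching equation with its tangent at $h$:
$$f_i^{[h]}(y)=(1-h_k)y_j+(1-h_j)y_k+h_jh_k=f_i(y)+(h_j-y_j)(h_k-y_k).$$
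Let $\mathcal N(h)$ be the fixed point given by Theorem 9 for $F=(1-\delta)f^{[h]}$. This step squares the relative error, even far from the solution.

**Lemma 10.** *If $0\le\xi<1$ and $(1-\xi)h\le g_\delta\le h\le1$, then $(1-\xi^2)\mathcal N(h)\le g_\delta\le\mathcal N(h)$.*

*Proof.* We have $f^{[h]}(g_\delta)\ge f(g_\delta)$, so $g_\delta\le\Psi(g_\delta)$ and $g_\delta\le\mathcal N(h)$.

Let $c=1/(1-\xi^2)$, so that $c-1=c\xi^2$. At a branching variable,
$$f_i^{[h]}(cg_\delta)=cf_i^{[h]}(g_\delta)-(c-1)h_jh_k\le cf_i(g_\delta)+\bigl(c\xi^2-(c-1)\bigr)h_jh_k=cf_i(g_\delta).$$
At the other variables, $f_i^{[h]}(cg_\delta)\le cf_i(g_\delta)$ follows from $c\ge1$. Hence $\Psi(cg_\delta)\le cg_\delta$, and $\mathcal N(h)\le cg_\delta$. ∎

It remains to pass from $g_\delta$ to $g$. If all coordinates of $g_\delta$ are large, Lemma 6 applies. A small coordinate reveals a variable of value zero.

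**Theorem 11.** *The approximation and almost-sure extinction problems for BSSGs can be solved in polynomial time with an SSG oracle.*

*Proof.* Let $\varepsilon\le1$ be the requested error and put $\delta=\varepsilon K^{-3}$. The hypothesis of Lemma 10 holds for $h=1$ and $\xi=1-\delta$. Repeatedly replace $h$ with the upper approximation of $\mathcal N(h)$ from Theorem 9, with error $\delta^2/4$. The bit size of $h$ stays polynomial.

Since $\mathcal N(h)\ge\delta$, the hypothesis is preserved with the parameter $\xi'$ defined by
$$1-\xi'=(1-\delta/4)(1-\xi^2).$$
While $\xi\ge1/2$, the quantity $1-\xi$ grows by a factor of at least $5/4$. Afterwards, $\xi'\le\xi/2+\delta/4$. After $O(\log(1/\delta))$ steps, we thus have $g_\delta\le h\le g_\delta+\delta$.

If $h\ge\mu$, then $g_\delta\ge\mu/2$. By (1) and Lemma 6,
$$g\le h\le g+(K^2+1)\delta\le g+\varepsilon.$$

Otherwise, some $h_i<\mu$, which forces $g_i=0$. Remove variable $i$ and substitute $0$ for it. The other equations simplify to those of a survival system $f'$. The restriction of $g$ is a fixed point of $f'$. It is the greatest one, because any $y\le f'(y)$, extended by zero, satisfies $y\le f(y)$. We restart with $f'$, which happens at most $n$ times.

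Finally, an approximation within $\mu/3$ decides whether $g_i=0$. ∎

## 6 Exact values

We now pass from polynomially many correct bits to exponentially many. An edge $(i,j)$ looks tight at level $k$ if $|g_i-g_j|\le2^{-k}$. Each edge changes status at most once as $k$ grows, so the levels split into few intervals. Section 6.1 prepares the system. Section 6.2 skips levels by doubling, and Section 6.3 handles a level where the current policies fail. Section 6.4 assembles the algorithm.

Throughout this section, approximations come from Theorem 3 for one-player systems and from Theorem 11 otherwise.

### 6.1 Preparing the system

First, find the variables with $g_i=0$ by approximation, and remove them as above.

Second, give every variable with $g_i=1$ the constant equation $1$. These variables can be found in polynomial time. Indeed, the iterates of $f$ from the vector $1$ decrease to $g$, and the set of coordinates below $1$ in each iterate determines the next such set. The replacement preserves $g$: if $y$ is a fixed point of the new system, then $\max(y,g)\le f(\max(y,g))$, so $y\le g$.

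From now on, $f$, $\mu$, $K$, $\sigma^*$ and $\tau^*$ refer to the resulting system. Put
$$\gamma=K^{-13},\qquad\kappa=K^{-10},\qquad\eta=K^{-5}.$$
Compute a rational $h\in[\mu,1]^n$ with $\|h-g\|\le\gamma$. Delete all edges $(i,j)$ with $|h_i-h_j|>2\gamma$.

Here and later, only non-tight edges are deleted. Thus $g$ remains a fixed point, and $\sigma^*$ and $\tau^*$ remain available. All policies below use remaining edges.

Call $\tau$ *proper* if $f^{\sigma,\tau}$ has no trap for any $\sigma$.

**Lemma 12.** *The policy $\tau^*$ is proper, and a proper policy can be computed in polynomial time.*

*Proof.* On a trap of $f^{\sigma,\tau^*}$, we would have $1=g^{\sigma,\tau^*}\le g$. Variables of value $1$ have constant equations, so they belong to no trap. Thus $\tau^*$ is proper.

Start with the set $Z$ of branching variables and of linear variables with $\sum_jp_{ij}<1$. As long as possible, add to $Z$ one of the following:

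- a linear variable $i$ with $p_{ij}>0$ for some $j\in Z$;
- a Max variable whose edges all lead into $Z$;
- a Min variable with an edge into $Z$, which $\tau$ then selects.

If the final complement of $Z$ were non-empty, it would be a trap of $f^{\sigma,\tau^*}$ for some $\sigma$. Hence $Z$ contains all variables. A trap of $f^{\sigma,\tau}$ avoids the initial set, and its first variable to enter $Z$ would have a successor in the trap that entered earlier. So $\tau$ is proper. ∎

We treat all variables uniformly through *actions*. A controlled variable $i$ has one action $a$ for each edge $(i,j)$, with $f_a(y)=y_j$. Any other variable has one action, with $f_a=f_i$. We regard these polynomials as functions on $\mathbb R^n$. For an action $a$ at $i$, define its *advantage* $r_a$ and a substochastic row $A_a$ by
$$r_a(y)=\frac{f_a(y)-y_i}{h_i},\qquad A_{aj}=\frac{\partial_jf_a(h)\,h_j}{f_a(h)}.$$
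At $g$, actions of Max have advantage at most $0$, and actions of Min have advantage at least $0$. Tight edges and uncontrolled actions have advantage $0$.

A pair $\pi$ selects one action per variable, giving a vector $r_\pi$ and a matrix $A_\pi$. Every action satisfies $|f_a(h)-h_i|\le3\gamma$. For edges this follows from the deletion above, and for other actions from $f_i$ being $2$-Lipschitz on $[0,1]^n$. Lemma 5 therefore gives
$$(I-A_{\sigma,\tau})^{-1}\ge0\quad\text{and}\quad\|(I-A_{\sigma,\tau})^{-1}\|\le K\qquad\text{whenever $\tau$ is proper.}\tag{2}$$

Let $\mathcal B=\{y\in\mathbb R^n:\|y-h\|\le K^2\gamma\}$, which contains $g$. For $y\in\mathcal B$ and $w\in\mathbb R^n$, the number $\nabla f_a(y)(h\circ w)$ is within $2K^2\gamma\|w\|$ of $\nabla f_a(h)(h\circ w)=f_a(h)A_aw$. The latter is within $3\gamma\|w\|$ of $h_iA_aw$. Since $(2K^2+3)\gamma/\mu\le\kappa$, we get
$$\bigl|\nabla r_a(y)(h\circ w)-(A_aw-w_i)\bigr|\le\kappa\|w\|.\tag{3}$$
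Integrating along the segment from $y$ to $g$ gives, for $w=(g-y)/h$,
$$\bigl|r_a(y)+A_aw-w_i-r_a(g)\bigr|\le\kappa\|w\|.\tag{4}$$

### 6.2 Skipping precision levels

Fix $L\in\mathbb N$ and put $\zeta=K^{-3}2^{-2^L}$. Fix also a pair $\pi=(\sigma,\tau)$ with $\tau$ proper. With the choices fixed, we can double the precision at each step.

**Lemma 13.** *A unit-cost algorithm computes $y\in\mathcal B$ with $\|r_\pi(y)\|\le\zeta$ in time polynomial in the input size and $L$.*

*Proof.* Apply Newton's method to $r_\pi=0$, starting at $h$. Consider an iterate $y\in\mathcal B$. By (2), (3) and $K\kappa\le1/2$, the Newton step is well defined. It has the form $h\circ w$ with $\|w\|\le2K\|r_\pi(y)\|$. Only the quadratic terms remain after the step, so
$$\|r_\pi(y+h\circ w)\|\le\|w\|^2/\mu\le K^3\|r_\pi(y)\|^2.$$
Initially, $\|r_\pi(h)\|\le3\gamma/\mu\le K\gamma/4\le K^{-3}/2$. By induction, the residuals at least halve at each step, and the total displacement is at most $K^2\gamma$. All iterates thus stay in $\mathcal B$. After $L$ steps, $K^3\|r_\pi(y)\|\le2^{-2^L}$. ∎

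For this $y$, let
$$\rho=\max\Bigl(\zeta,\ \max_i\bigl|\operatorname{opt}_{a\text{ at }i}r_a(y)\bigr|\Bigr),\qquad w=(g-y)/h,$$
where opt is determined by the owner of $i$. We can compute $\rho$, but we do not know $w$. The next lemma shows that $\rho$ locates, up to polynomially many bits, a level where some edge stops looking tight.

**Lemma 14.** *We have $\|w\|\le2K\rho$. If $\rho>12K\zeta$, then some edge $(i,j)$ of $\pi$ satisfies $|g_i-g_j|\ge\mu\rho/(12K)$.*

*Proof.* Every action of $(\sigma^*,\tau)$ satisfies $r_a(g)\ge0$ and $r_a(y)\le\rho$. The second inequality follows from the definition of $\rho$ at Max variables, and from Lemma 13 elsewhere. By (4),
$$(I-A_{\sigma^*,\tau})w\le\rho+\kappa\|w\|.$$
Symmetrically, the actions of $(\sigma,\tau^*)$ satisfy $r_a(g)\le0$ and $r_a(y)\ge-\rho$, so
$$(I-A_{\sigma,\tau^*})w\ge-\rho-\kappa\|w\|.$$
Both $\tau$ and $\tau^*$ are proper. Hence (2) gives $\|w\|\le K\rho+K\kappa\|w\|$, and $\|w\|\le2K\rho$.

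Now assume $\rho>12K\zeta$. By (4), $|r_a(y)-r_a(g)|\le3\|w\|$ for all $a$. The optimal advantages at $g$ vanish, so $\rho\le3\|w\|$. Applying (2) and (4) to $\pi$ gives $\|w\|\le2K(\zeta+\|r_\pi(g)\|)$. Therefore
$$\|r_\pi(g)\|\ge\frac\rho{6K}-\zeta\ge\frac\rho{12K}.$$
An action attaining this norm must be an edge $(i,j)$, and then $|g_i-g_j|=h_i|r_a(g)|$. ∎

### 6.3 Removing an edge

The number $\rho$ may be doubly exponentially small. After division by $\rho$, however, polynomially many bits suffice to detect the gap from Lemma 14. A finite game supplies these bits.

**Lemma 15.** *If $\rho>12K\zeta$, a non-tight edge can be found in unit-cost polynomial time by solving one finite game of polynomial bit size. This game has one player if $f$ does.*

*Proof.* Put $u=w/(2K\rho)$, so that $\|u\|\le1$. For each action, clip $r_a(y)/(2K\rho)$ to $[-3,3]$, and round the result within $\kappa$ to a dyadic number $c_a$. This takes $O(\log K)$ comparisons per action. By (4), for an action $a$ at $i$,
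$$
\begin{aligned}
r_a(g)\ge0&\implies c_a+A_au\ge u_i-2\kappa,\\
r_a(g)\le0&\implies c_a+A_au\le u_i+2\kappa.
\end{aligned}\tag{5}
$$
Clipping preserves these implications because $|u_i-A_au|\le2$.

Let $G(v)_i=\operatorname{opt}_{a\text{ at }i}(c_a+A_av)$, and solve the finite game
$$v=\eta+(1-\eta)G(v).$$
Its coefficients have polynomial bit size, since the rows $A_a$ depend only on $f$ and $h$. We claim that $\|v-u\|\le4K^{-4}$.

For one direction, (5) gives $G(u)\ge u-2\kappa$. Suppose that $d=\max_i(u_i-v_i)$ is positive. Then $G(v)\ge G(u)-d$. Using $u\le1$, we get
$$v\ge\eta+(1-\eta)(u-2\kappa-d)\ge u-2\kappa-(1-\eta)d.$$
Hence $d\le2\kappa/\eta=2K^{-5}$.

For the other direction, let $\sigma'$ attain the maxima in $G(v)$. Write $c$ and $A$ for the constants and rows selected by $(\sigma',\tau^*)$. Then $G(v)\le c+Av$, and (5) gives $c+Au\le u+2\kappa$. Using $u\ge-1$, we get
$$v-u\le2\eta+2\kappa+(1-\eta)A(v-u).$$
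Since $0\le(I-(1-\eta)A)^{-1}\le(I-A)^{-1}$, the bound (2) gives $v-u\le K(2\eta+2\kappa)\le4K^{-4}$. This proves the claim.

The vector $y^+=y+2K\rho\,(h\circ v)$ is therefore within $e=8K^{-3}\rho$ of $g$. Any edge with $|y_i^+-y_j^+|>2e$ is non-tight. Such an edge exists by Lemma 14, because $\mu K^2>384$ implies $\mu\rho/(12K)>4e$. ∎

### 6.4 Thresholds and optimal policies

After the preparation of Section 6.1, we repeat the following round.

> **Algorithm 1.**
> 1. Choose any $\sigma$ and a proper $\tau$ (Lemma 12).
> 2. Compute $y$ (Lemma 13) and $\rho$.
> 3. If $\rho\le12K\zeta$, return $y$.
> 4. Otherwise, delete a non-tight edge (Lemma 15).

**Theorem 16.** *Given a survival system and $L$ in unary, a polynomial-time unit-cost algorithm with an SSG oracle approximates $g$ within $2^{-2^L}$. One-player systems need no oracle.*

*Proof.* The number $\zeta$ is obtained by repeated squaring. Every round except the last deletes an edge, so there are polynomially many rounds. By Lemma 14, the output satisfies
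$$\|y-g\|\le\|w\|\le24K^2\zeta\le2^{-2^L}.$$
The oracle is used only for the initial approximations and in Lemma 15. With one player, Theorems 3 and 1 perform these tasks in polynomial time. ∎

This precision is enough to decide equalities.

**Theorem 17.** *The threshold problem is in $\mathsf P^{\mathsf{PosSLP}}$ for maximising and for minimising BMDPs. It is in $\mathsf P^{\mathsf{PosSLP}\oplus\mathsf{SSG}}$ for BSSGs. The same bounds hold for determining the exact sign of $1-g_i-\theta$ or of $g_i-g_j$.*

*Proof.* The vector $g$ is the unique fixed point in $[0,1]^n$ that dominates all the others. Each quantity in the statement is thus defined by a formula of polynomial length with two quantifier blocks. By Theorem 2, it is zero or has modulus at least $\Delta=2^{-2^M}$, where $M\ge2$ is polynomial in the input size.

Apply Theorem 16 with $L=M+1$. This determines the quantity within $2\Delta^2<\Delta/2$, so comparison with $\pm\Delta/2$ gives its sign. Finally, simulate the unit-cost arithmetic with the PosSLP oracle. ∎

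**Corollary 18.** *Optimal policies can be computed in polynomial time with the same oracles.*

*Proof.* For Max, choose tight edges using Theorem 17. For Min, process the variables one at a time, fixing an edge that leaves $g$ unchanged. Such an edge exists by Theorem 3. To test a candidate, apply Theorem 17 to the disjoint union of the systems before and after fixing it. ∎

## 7 Lower bounds

The matching lower bounds are due to Etessami and Yannakakis.

**Theorem 19** ([EY09, EY15]). *PosSLP reduces in polynomial time to the threshold problem for choice-free systems. SSG reduces in polynomial time to almost-sure extinction for BSSGs.*

We can now establish the equivalences in Table 1.

**Theorem 20.** *Under polynomial-time Turing reductions:*

1. *the threshold problem for BMDPs, whether maximising or minimising, is equivalent to PosSLP;*
2. *the approximation and almost-sure extinction problems for BSSGs are each equivalent to SSG;*
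3. *the threshold problem for BSSGs is equivalent to $\mathsf{PosSLP}\oplus\mathsf{SSG}$.*

*Proof.* Theorems 11 and 17 give the upper bounds. Choice-free systems are special cases of both models. Almost-sure extinction is a special case of the threshold problem, and it reduces to approximation with error $\mu/3$. All lower bounds therefore follow from Theorem 19. ∎
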